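\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\title{On the lower central series of all branch GGS-groups}
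\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups acting on trees, GGS-groups, lower central series, lower central width}
\subjclass[2020]{20E08, 20F14}

\begin{document}

\begin{abstract}
We compute the order of every lower central factor of every GGS-group with non-constant defining vector over the $p$-adic tree, where $p$ is an odd prime. In the non-periodic case we also give explicit bases of the factors. This solves a problem of Fern\'andez-Alcober, Garciarena and Noce, who treated the groups of FG-type. The periodic case includes the Gupta-Sidki groups for all $p$. It follows that a GGS-group has finite lower central width if and only if it is non-periodic and its defining vector is not constant. The width is then $2$ or $3$, we decide which, and width $3$ occurs for every $p\ge 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\TT$ be the $p$-adic tree. Every non-zero vector $\mathbf e=(e_1,\ldots,e_{p-1})$ over $\F_p$ defines a subgroup $G=\langle a,b\rangle$ of $\Aut(\TT)$, the \emph{GGS-group} with defining vector $\mathbf e$. Here $a$ permutes the $p$ maximal subtrees rigidly and cyclically, while $b$ fixes the first level and has sections
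\[
\psi(b)=(a^{e_1},\ldots,a^{e_{p-1}},b).
\]
These groups are modelled on the infinite periodic groups of Grigorchuk \cite{Gri} and of Gupta and Sidki \cite{GS}. The group $G$ is periodic exactly when $e_1+\cdots+e_{p-1}=0$ \cite{Vov}, and it is a branch group exactly when $\mathbf e$ is not constant \cite{FGU,FZ}.

The lower central factors of $G$ are finite and elementary abelian. We write
\[
c_i=\log_p|\gamma_i(G):\gamma_{i+1}(G)|,
\]
and call $\sup_i c_i$ the \emph{lower central width} of $G$. Interest in this invariant for branch groups began with the discovery, by Rozhkov \cite{Roz} and by Bartholdi and Grigorchuk \cite{BG}, that it is finite for the first Grigorchuk group. For $p=3$, Bartholdi \cite{Bar} found the lower central series of the Gupta-Sidki group, which has infinite width, and of the Fabrykowski-Gupta group, which has width $2$. Initial segments of the series for other small primes were computed by Bartholdi, Eick and Hartung \cite{BEH}.

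Two recent papers deal with arbitrary $p$. Fern\'andez-Alcober, Garciarena and Noce \cite{FGN} determined the lower central series of the groups of \emph{FG-type}, that is, those with $\sum_j e_j\ne0$ and $\sum_j je_j\ne 0$. All of these have width $2$. They showed that other non-periodic GGS-groups behave differently, and posed the problem of finding the series for all non-periodic regular branch GGS-groups. Klopsch and Thillaisundaram \cite{KT} proved that the width of such a group is at most $3$ if $\mathbf e$ is not symmetric, and at most $4$ otherwise. Their bounds hold for the central width of the closure of $G$, which is an upper bound for the lower central width, and their method does not give the numbers $c_i$. As far as we know, the series of a periodic GGS-group has not been determined for any $p\ge5$.

In this paper we find all the numbers $c_i$ for every non-constant $\mathbf e$, in both the periodic and the non-periodic case. The answer is governed by the following invariants.

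\begin{definition}
\label{invariants}
Let $\mathbf e$ be non-constant. For $r\ge0$ set $\delta_r=\sum_{j=1}^{p-1}j^re_j\in\F_p$, and put $\varepsilon=\delta_0$. Let $m$ be the least integer $r\ge1$ with $\delta_r\ne0$, and put
\[
\mu=p-1-m.
\]
If $\mathbf e$ is not symmetric, let $q$ be the least odd integer $r\ge 1$ with $\delta_r\ne0$, and put $J_0=\{p-1-q\}$. If $\mathbf e$ is symmetric, that is, $e_j=e_{p-j}$ for all $j$, put $J_0=\varnothing$.
\end{definition}

The maps $j\mapsto j^r$, for $1\le r\le p-1$, form a basis of the functions on $\F_p^\times$. Hence $\mathbf e$ is constant if and only if $\delta_1=\cdots=\delta_{p-2}=0$, and it is symmetric if and only if $\delta_r=0$ for all odd $r$. So the definition makes sense, $1\le m,\mu\le p-2$, and $m\le q\le p-2$. Replacing $b$ by a non-trivial power rescales $\mathbf e$ and does not affect $G$, $m$ or $q$. We may therefore assume that $\varepsilon\in\{0,1\}$.

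Some more notation is needed for the non-periodic case. Set
\[
J=J_0\cup[\mu+1,p-2]
\qquad\text{and}\qquad
M_n=\mu\,\frac{p^n-1}{p-1}\quad(n\ge0).
\]
For $n\ge0$ and $j\in J$, consider the following interval of $p^n$ integers:
\[
I(n,j)=[\,2M_n+(j-1)p^n+3,\ 2M_n+jp^n+2\,].
\]
Let $\sigma_j=\mu-1$ if $j\ge2\mu+1$, and $\sigma_j=0$ otherwise. As in \cite{FGN}, we put $x(i)=[b,ab,\overset{i-1}{\ldots},ab]$. For $i\in I(n,j)$ we also put
\[
y_{n,j}(i)=[x(i-\nu),x(\nu)],\qquad\text{where }\nu=M_n+\sigma_jp^n+1.
\]

\begin{theoremA}
Let $G$ be a non-periodic GGS-group with non-constant defining vector, scaled so that $\varepsilon=1$. Then $c_1=2$, and the following hold for every $i\ge2$:
\begin{enumerate}
\item We have $c_i=1+\#\{(n,j)\mid n\ge0,\ j\in J,\ i\in I(n,j)\}$.
\item The element $x(i)$, together with the elements $y_{n,j}(i)$ for which $i\in I(n,j)$, gives a basis of $\gamma_i(G)/\gamma_{i+1}(G)$. The normal closure of these elements is $\gamma_i(G)$.
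\end{enumerate}
\end{theoremA}

The groups of FG-type are the case $m=1$. Then $J=\{p-2\}$, and $I(n,p-2)$ is the interval $[\ell(n+1),r(n+1)-1]$ of \cite[Theorem A]{FGN}.

\begin{theoremB}
Let $G$ be a periodic GGS-group. Put $\alpha_0=\beta_0=1$,
\[
\alpha_{n+1}=\beta_n+\mu\alpha_n,\qquad \beta_{n+1}=\beta_n+(p-1)\alpha_n,
\]
and
\[
P_n(t)=\sum_{i=2}^{p-1}t^{\beta_n+i\alpha_n}+\sum_{j\in J_0\cup[\mu+1,\mu+p-1]}t^{2\beta_n+j\alpha_n}.
\]
Then the following hold:
\begin{enumerate}
\item We have
\[
\sum_{i\ge1}c_it^i=2t+t^2+\sum_{n\ge0}P_n(t)\prod_{r=0}^{n-1}\big(1+t^{-\alpha_r}+\cdots+t^{-(p-1)\alpha_r}\big).
\]
\item Let $\lambda$ be the positive root of $X^2-(p-m)X-m$. Then $1<\lambda<p$, and $c_1+\cdots+c_i$ lies between two positive constant multiples of $i^{\log p/\log\lambda}$.
\end{enumerate}
\end{theoremB}

The Gupta-Sidki $p$-group, with $\mathbf e=(1,-1,0,\ldots,0)$, has $m=q=1$. For $p=3$ we recover the exponent $\log3/\log(1+\sqrt2)$ of \cite{Bar}. Together with a separate argument for the constant vector, the two theorems give the width of every GGS-group.

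\begin{corollaryC}
Let $G$ be a GGS-group over the $p$-adic tree. If $G$ is periodic or $\mathbf e$ is constant, then $G$ has infinite lower central width. In all other cases the width is $3$ if $\mathbf e$ is not symmetric, $q=p-2$ and $m\ge(p+1)/2$, and it is $2$ otherwise.
\end{corollaryC}

For instance, $\mathbf e=(0,1,\ldots,p-2)$ has $\varepsilon=1$ and $m=q=p-2$, so it defines a group of width $3$ for every $p\ge5$. The closure of a branch GGS-group is its profinite completion \cite{FGU}, and so has the same numbers $c_i$. Hence the bound $3$ of \cite{KT} is attained for all these primes, as was suggested there on the basis of computations.

Our proof does not go through the congruence quotients. Its steps are the following.
\begin{enumerate}
\item We give weights $\alpha$ and $\beta$ to the generators $g=ab^\varepsilon$ and $b$, and study all the resulting weighted lower central series at once (Section \ref{sec:prelim}).
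\item Modulo $N=\gamma_3(\St_G(1))$, these series can be read off from a bilinear map on polynomials (Section \ref{sec:top}). This is where $q$ appears.
\item Inside $N\cong\gamma_3(G)\times\cdots\times\gamma_3(G)$, the series with weights $(\alpha,\beta)$ is described exactly by the series of $G$ with another pair of weights (Section \ref{sec:bottom}).
\item Iterating this recursion gives Theorems A and B (Section \ref{sec:proofs}), and Corollary C follows in Section \ref{sec:width}.
\end{enumerate}
Several ingredients have earlier sources. Filtering the base group of a wreath product by iterated differences goes back to Kaloujnine \cite{Kal}, and is central to \cite{FGN}. Degrees that obey a linear recurrence along the tree appear in \cite{BG,Bar}, and the Lie algebra in Section \ref{sec:bottom} is a wreath product of the kind used in \cite{Bar2}. Lemma \ref{F filtration} adapts the theorem of Lazard and Leibman on polynomial sequences \cite{Laz,Lei}; see also \cite[Section 6]{GT}.

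For the constant vector we only prove that the width is infinite. Finding the numbers $c_i$ for this group is a problem that we leave open.

\vspace{5pt}
\noindent\textit{Notation.}
Groups act on the right, $h^k=k^{-1}hk$ and $[h,k]=h^{-1}h^k$. Commutators are left-normed, and $[h,{}_r\,k]=[h,k,\overset{r}{\ldots},k]$. The subgroup generated by the $p$th powers in $H$ is $H^p$. Intervals are intervals of integers unless otherwise stated. For an indeterminate $X$ we write $X^{(k)}=X^k/k!$ if $0\le k\le p-1$, and $X^{(k)}=0$ if $k<0$.

\section{Preliminaries and weighted lower central series}
\label{sec:prelim}

In this section we fix our notation for GGS-groups and introduce the weighted series. Until the end of Section \ref{sec:proofs}, the vector $\mathbf e$ is non-constant, $\varepsilon\in\{0,1\}$, and $g=ab^\varepsilon$. Thus $G=\langle g,b\rangle$.

We label the first level of $\TT$ by $\F_p$, the $p$th vertex being $0$, so that $a$ acts as $j\mapsto j+1$. The section of $h$ at $j$ is $h|_j$, and $\psi(h)$ is the tuple of sections of an element $h$ that fixes the first level. For $H\trianglelefteq G$ we put $B(H)=\psi^{-1}(H\times\overset{p}{\cdots}\times H)$, a subgroup of $\Aut(\TT)$ normalised by $G$. We write $B=B(G)$, $S=\St_G(1)$ and $N=\gamma_3(S)$. The following facts are Theorem 2.1, Proposition 2.2 and Lemma 3.2 of \cite{FZ}:
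\begin{itemize}
\item $|G:G'|=p^2$ and $|G:\gamma_3(G)|=p^3$;
\item $S$ has index $p$ in $G$, it is generated by the $p$ conjugates $b^{a^i}$, which have order $p$, and $\psi(S)$ is a subdirect product of $p$ copies of $G$;
\item $N=B(\gamma_3(G))$.
\end{itemize}
Taking commutators with $S$ in the last equality, we get
\begin{equation}
\label{gamma j S}
B(\gamma_j(G))=\gamma_j(S)\qquad\text{for all $j\ge3$.}
\end{equation}

To every $h\in B$ we attach the following sequence of elements of $G$:
\[
s_h(n)=(h^{g^n})|_0\qquad(n\ge0).
\]
The term $s_h(n)$ is the conjugate of $h|_{-n}$ by $g^n|_{-n}\in G$. So $h\mapsto(s_h(0),\ldots,s_h(p-1))$ is an isomorphism from $B$ onto $G\times\cdots\times G$, and it maps $B(H)$ onto $H\times\cdots\times H$. If $\varepsilon=1$ then $g^p|_0=b|_1\cdots b|_{p-1}b|_0=ab$, and if $\varepsilon=0$ then $g^p=1$. In both cases,
\begin{equation}
\label{wrap}
s_{g^p}(n)=g^\varepsilon\qquad\text{and}\qquad s_h(n+p)=s_h(n)^{g^\varepsilon}.
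\end{equation}

By a \emph{filtration} in a group we mean a descending sequence $(A_w)_{w\ge1}$ of subgroups with $[A_v,A_w]\le A_{v+w}$. We do not ask $A_1$ to be the whole group. Its graded Lie ring is $\gr A=\oplus_w A_w/A_{w+1}$.

Let $\alpha$ and $\beta$ be positive integers. Give weight $\alpha$ to the letters $g^{\pm1}$ and weight $\beta$ to $b^{\pm1}$, and let the weight of a formal commutator in these letters, with any bracketing, be the sum of the weights of its entries. Let $\Gamma_w=\Gamma_w^{\alpha,\beta}$ be the subgroup generated by the commutators of weight at least $w$. Since $h^k=h[h,k]$, these subgroups are normal in $G$, and hence they form a filtration. It is the smallest one with $g\in\Gamma_\alpha$ and $b\in\Gamma_\beta$. In particular $\Gamma_w^{1,1}=\gamma_w(G)$. In general we have $\gamma_w(G)\le\Gamma_w$, and $\Gamma_w\le\gamma_j(G)$ for $w\ge j\max(\alpha,\beta)$. A non-trivial commutator of length at least $2$ involves both letters, and so
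\begin{equation}
\label{low terms}
\Gamma_{\alpha+\beta}=G'\qquad\text{and}\qquad\Gamma_{\alpha+\beta+1}=\gamma_3(G).
\end{equation}

\begin{lemma}
\label{powers}
If $\iota=\min(\alpha,\beta)$, then $\Gamma_w^p\le\Gamma_{w+(p-1)\iota}$ for every $w\ge1$.
\end{lemma}

\begin{proof}
We prove by induction on $r\le p-1$ that $\Gamma_w^p\le\Gamma_{w+r\iota}$ for all $w$, the case $r=0$ being trivial. Assume this for some $r\le p-2$. Put
\[
\Omega_w=\{h\in\Gamma_w\mid h^p\in\Gamma_{w+(r+1)\iota}\}
\]
for $w\ge\iota$, and $\Omega_w=\Omega_\iota$ for $w<\iota$. We use the Hall-Petresco congruence
\[
(hk)^p\equiv h^pk^p\pmod{(H')^p\gamma_p(H)},\qquad\text{where $H=\langle h,k\rangle$.}
\]
Let $v,w\ge\iota$. If $h,k\in\Gamma_w$, then the modulus lies in $\Gamma_{2w+r\iota}\Gamma_{pw}\le\Gamma_{w+(r+1)\iota}$. So $\Omega_w$ is a subgroup. If $h\in\Omega_v$ and $k\in\Gamma_w$, we apply the congruence to $h$ and $[h,k]$, and obtain
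\[
[h,k]^p\equiv[h^p,k]\pmod{\Gamma_{2v+w+r\iota}\Gamma_{pv+w}}.
\]
Thus $[h,k]\in\Omega_{v+w}$, and $(\Omega_w)$ is a filtration. Clearly $b\in\Omega_\beta$. Since $a^p=b^p=1$, we also have
\[
g^p\in(G')^p\gamma_p(G)\le\Gamma_{\alpha+\beta+r\iota}\Gamma_{\alpha+(p-1)\iota},
\]
so $g\in\Omega_\alpha$. By minimality, $\Omega_w=\Gamma_w$ for all $w$.
\end{proof}

Hence $L=L^{\alpha,\beta}=\gr\Gamma$ is a Lie algebra over $\F_p$, generated by the classes $\bar g\in L_\alpha$ and $b_0\in L_\beta$ of $g$ and $b$. We write $b_i=[b_0,{}_i\,\bar g]\in L_{\beta+i\alpha}$ and $L^*=\oplus_{w>\alpha+\beta}L_w$. By \eqref{low terms}, the elements $\bar g,b_0,b_1$ form a basis of $L$ modulo $L^*$, and $L^*$ is the ideal generated by $b_2$ and $[b_1,b_0]$.

For $H\trianglelefteq G$, let $L^H$ be the ideal $\oplus_w(\Gamma_w\cap H)/(\Gamma_{w+1}\cap H)$ of $L$. Then $L/L^H$ is the graded Lie algebra of the filtration $(\Gamma_wH/H)$. Note that $L=\F_p\bar g\oplus L^S$.

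\begin{lemma}
\label{comparison}
Let $(A_w)$ be a filtration in a group that contains $G$, or a quotient of $G$. Suppose that $g$ normalises every $A_w$, that $[A_w,g]\le A_{w+\alpha}$ for all $w$, and that $b\in A_\beta$. Then the image of $\Gamma_w\cap S$ is contained in $A_w$ for all $w$.
\end{lemma}

\begin{proof}
Replacing $A_w$ by $\langle g\rangle A_w$ for $w\le\alpha$ gives a filtration, which by minimality contains the image of $(\Gamma_w)$. This proves the claim for $w>\alpha$. In particular $G'$ maps into $A_{\alpha+\beta}$, and $S=\langle b\rangle G'$ maps into $A_\beta$. It remains to note that $\Gamma_w\cap S=\langle g\rangle G'\cap S=G'$ if $\beta<w\le\alpha$.
\end{proof}

From now on, the weights are assumed to be \emph{admissible}. This means that $\alpha\ge\beta$ if $\varepsilon=1$, and it is no restriction if $\varepsilon=0$.

\section{The weighted series modulo $\gamma_3(\St_G(1))$}
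\label{sec:top}

Our aim in this section is to find a basis of $L/L^N$. We first express commutation in $S/N$ in terms of polynomials.

Let $R$ be the ring of functions $\F_p\to\F_p$, written as polynomials in $X$ of degree less than $p$. Let $R_d$ be the subspace of those of degree at most $d$, with $R_d=0$ for $d<0$. Then $R_{p-2}$ consists of the functions whose values add up to $0$. Put $(Tf)(X)=f(X+1)$ and $\Delta=T-1$. Since $\Delta X^{(k)}\equiv X^{(k-1)}$ modulo $R_{k-2}$, the $R_d$ are the only $T$-invariant subspaces of $R$. By Taylor's formula,
\begin{equation}
\label{Taylor}
E:=\sum_{j=1}^{p-1}e_jT^j=\varepsilon+\sum_{r=m}^{p-1}\frac{\delta_r}{r!}\,\frac{d^r}{dX^r}.
\end{equation}
Let $\chi=1+X^{(p-1)}$ be the characteristic function of $0$, and put $f_i=\Delta^i\chi$. Thus $f_i$ has leading term $X^{(p-1-i)}$ for $i\le p-1$, and $f_i=0$ for $i\ge p$. By \eqref{Taylor}, the polynomial $(E-\varepsilon)\chi$ has degree $\mu$.

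We have $s_b(n)\equiv a^{(E\chi)(n)}b^{\chi(n)}\pmod{G'}$. Since $S$ is generated by the elements $b^{a^i}$, there is a homomorphism $u:S\to R$ such that
\begin{equation}
\label{s mod G'}
s_h(n)\equiv a^{(Eu(h))(n)}\,b^{u(h)(n)}\pmod{G'}\qquad(h\in S).
\end{equation}
It satisfies $u(b)=\chi$ and $u(h^g)=Tu(h)$, so it is surjective. As $|S:S'|\le p^p$, its kernel is $S'$. For $h\in S'$, define $z(h)\in R$ by
\[
s_h(n)\equiv[b,a]^{z(h)(n)}\pmod{\gamma_3(G)}.
\]
Then $z$ embeds $S'/N$ into $R$, we have $z(h^g)=Tz(h)$, and \eqref{s mod G'} gives
\[
z([h,k])=\omega(u(h),u(k)),\qquad\text{where}\quad\omega(f,f')=f\cdot Ef'-f'\cdot Ef.
\]
For $s\ge0$, let $Z_s$ be the span of all $\omega(f_j,f_i)$ with $i+j\ge s$.

\begin{lemma}
\label{omega}
The following hold:
\begin{enumerate}
\item If $0\le i\le\mu<j$ and $d=p-1+\mu-i-j\ge0$, then
\[
\omega(f_j,f_i)\equiv\frac{\delta_m}{m!}\binom{d}{\mu-i}X^{(d)}\pmod{R_{d-1}}.
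\]
\item If $\mathbf e$ is not symmetric, then $\omega(f_{p-1-q},f_0)\notin R_{p-2}$, and $Z_s=R$ for $s\le p-1-q$.
\item In all other cases, $Z_s=R_d$ with $d=\min(p-2,\,p-1+\mu-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $E$ by $E-\varepsilon$ in the definition of $\omega$. Hence
\begin{equation}
\label{degree bound}
\omega(f_j,f_i)\in R_{p-1+\mu-i-j}\qquad\text{for all $i,j\ge0$.}
\end{equation}
In the situation of (1), we have $f_j\in R_{m-1}$, so $(E-\varepsilon)f_j=0$. The leading term of $(E-\varepsilon)f_i$ is $(\delta_m/m!)X^{(\mu-i)}$. Since $d\le p-2$, multiplying by $f_j$ gives (1). (If $j\ge p$ then both sides vanish.)

Put $E^*=\sum_je_jT^{-j}$. Then
\[
\sum_{n\in\F_p}\omega(f_j,f_i)(n)=\sum_{n\in\F_p}\big(f_i\cdot(E^*-E)f_j\big)(n),
\qquad
E-E^*=2\sum_{r\text{ odd}}\frac{\delta_r}{r!}\,\frac{d^r}{dX^r}.
\]
So this sum is $0$ if $\mathbf e$ is symmetric. If $\mathbf e$ is not symmetric, then $f_i\cdot(E^*-E)f_j$ has degree at most $2p-2-i-j-q$, and the sum is $0$ for $i+j>p-1-q$. For $i=0$ and $j=p-1-q$, the function $(E^*-E)f_j$ is a non-zero constant, and the sum is not $0$.

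Each $Z_s$ is $T$-invariant, and so it is one of the $R_d$. Now (2) follows, and so does the inclusion $Z_s\subseteq R_d$ in (3), by \eqref{degree bound}. If $\mu+1\le s\le\mu+p-1$, write $s=i+j$ with $0\le i\le\mu<j\le p-1$. Then $0\le\mu-i\le d<p$, and (1) gives an element of $Z_s$ of degree exactly $d$. Finally, if $s\le\mu$ then $Z_s\supseteq Z_{\mu+1}=R_{p-2}$.
\end{proof}

\begin{proposition}
\label{top}
The following hold in $L/L^N$:
\begin{enumerate}
\item There is a homogeneous basis consisting of $\bar g$, of the elements $b_i$ with $0\le i\le p-1+\varepsilon(\mu+1)$, and of one element of weight $2\beta+j\alpha$ for every $j$ in the set
\[
J_0\cup[\mu+1,\mu+p-1]\ \text{ if $\varepsilon=0$,}\qquad J\ \text{ if $\varepsilon=1$.}
\]
\item If $j\in J_0$, then $[b_j,b_0]\ne0$.
\item For $\mu+1\le s\le\mu+p-1$ there is an element $\eta_s$, which is non-zero if $s\le p-2$, such that
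\[
[b_j,b_i]=\binom{p-1+\mu-s}{\mu-i}\eta_s\qquad\text{whenever $0\le i\le\mu<j$ and $i+j=s$.}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The group $V=S/N$ embeds into a direct power of $G/\gamma_3(G)$, so it has class at most $2$ and exponent $p$. By the Baer correspondence (see \cite[Chapter 10]{Khu}), the operation $h+k=hk[k,h]^{1/2}$ makes $V$ a Lie algebra over $\F_p$ whose bracket is the group commutator. Normal subgroups are the same as ideals, with the same cosets. Conjugation by $g$ is an automorphism $\theta$ of this Lie algebra. Put $\tau=\theta-1$ and $v_i=\tau^i(b)$, and let $V_w$ be the span of
\[
\{v_i\mid\beta+i\alpha\ge w\}\cup\{[v_j,v_i]\mid2\beta+(i+j)\alpha\ge w\}.
\]
Then $V_1=V$ and $[V_v,V_w]\subseteq V_{v+w}$. Since $\tau[h,k]=[\tau h,k]+[h,\tau k]+[\tau h,\tau k]$, we also have $\tau V_w\subseteq V_{w+\alpha}$. For an ideal $U$ of $V$, the conditions $\tau h\in U$ and $[h,g]\in U$ are equivalent. So Lemma \ref{comparison} shows that $(\Gamma_w\cap S)N/N\le V_w$. The same equivalence shows inductively that $v_i$ lies in the image of $\Gamma_{\beta+i\alpha}\cap S$, which gives the reverse inclusion. Therefore $L/L^N=\F_p\bar g\oplus\gr V$. For $h\in V_w$, the difference between $[h,g]$ and $\tau h$ is a multiple of $[h,\tau h]\in V_{2w+\alpha}$. Hence $b_i$ is the class of $v_i$.

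We have $u(v_i)=f_i$, so $v_0,\ldots,v_{p-1}$ form a basis of $V/V'$. They account for the basis elements $b_0,\ldots,b_{p-1}$. Next, $v_p=(\theta^p-1)(b)=[b,g^p]$, and $u(g^p)$ is the constant $\varepsilon$ by \eqref{wrap}. Thus
\[
z(v_{p+r})=\Delta^r\omega(\chi,\varepsilon)=-\varepsilon\,\Delta^r(E-\varepsilon)\chi\qquad(r\ge0).
\]
This has degree $\mu-r$ if $\varepsilon=1$ and $r\le\mu$, and it is zero otherwise.

Now $z(V_w\cap V')$ is the sum of $Z_s$, where $s\ge0$ is least with $2\beta+s\alpha\ge w$, and of the span of the $z(v_i)$ with $i\ge p$ and $\beta+i\alpha\ge w$. Both summands are of the form $R_d$. By Lemma \ref{omega}, $z(V')$ is $R_{p-2}$ if $\mathbf e$ is symmetric and $R$ otherwise, and the largest $w$ with $R_d\subseteq z(V_w\cap V')$ is
\[
\begin{cases}
2\beta+(p-1-q)\alpha,&\text{if $d=p-1$,}\\
\beta+(p+\mu-d)\alpha,&\text{if $\varepsilon=1$ and $0\le d\le\mu$,}\\
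2\beta+(p-1+\mu-d)\alpha,&\text{for all other $d\in[0,p-2]$.}
\end{cases}
\]
In the second line we have used that $\alpha\ge\beta$. Each factor $R_d/R_{d-1}$ contributes one basis element of this weight, which in the second line can be taken to be $b_{p+\mu-d}$. This proves (1), and (2) follows from Lemma \ref{omega}(2).

For (3), put $d=p-1+\mu-s$ and let $\eta_s$ be the class, in weight $2\beta+s\alpha$, of the element of $V'$ that $z$ maps to $(\delta_m/m!)X^{(d)}$. It is non-zero if $d>\mu$. Since $R_{d-1}=Z_{s+1}$, the formula follows from Lemma \ref{omega}(1).
\end{proof}

\section{The weighted series inside $\gamma_3(\St_G(1))$}
\label{sec:bottom}

In this section we describe the subgroups $\Gamma_w\cap N$ by means of the weighted series for the pair
\begin{equation}
\label{new weights}
(\ta,\tb)=
\begin{cases}
(\beta+\mu\alpha,\ \beta+(p-1)\alpha),&\text{if $\varepsilon=0$,}\\
(p\alpha,\ \beta+\mu\alpha),&\text{if $\varepsilon=1$.}
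\end{cases}
\end{equation}
The smaller of these two weights is $\beta+\mu\alpha$, and the other one is at least $\beta+(p-1)\alpha$. In particular, the new pair is admissible, and $\ta>\tb$ if $\varepsilon=1$. We write $\tG_w$, $\tL$, $\tL^*$, $\tilde g$ and $\tilde b_i$ for the objects that correspond to $\Gamma_w$, $L$, $L^*$, $\bar g$ and $b_i$ for the new weights. Since $\mu\ge1$, we have $\beta+\mu\alpha>\alpha$, and Lemma \ref{powers} yields
\begin{equation}
\label{power bound}
(\tG_{w+\alpha})^p\le\tG_{w+p\alpha+1}.
\end{equation}

For $h\in B$ and $k\ge0$, put $\pi_k(h)=[h,{}_k\,g]|_0$. Since $s_{[h,g]}(n)=s_h(n)^{-1}s_h(n+1)$, this is the $k$th difference of the sequence $s_h$ at $0$. It is the product of a word in $s_h(0),\ldots,s_h(k-1)$ and $s_h(k)$. So, for $H\trianglelefteq G$, we have $h\in B(H)$ if and only if $\pi_0(h),\ldots,\pi_{p-1}(h)\in H$. Define
\[
F_w=\{h\in B\mid\pi_k(h)\in\tG_{w+k\alpha}\text{ for }0\le k\le p-1\}.
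\]

Let $\OO=\F_p[\xi]/(\xi^p)$. We grade the Lie algebra $\OO\otimes\tL$ by giving weight $v-k\alpha$ to $\xi^{(k)}\otimes\tL_v$, and we define a linear map $D$ on it by
\[
D(\xi^{(k)}\otimes y)=\xi^{(k-1)}\otimes y\quad(1\le k\le p-1),
\qquad
D(1\otimes y)=\varepsilon\,\xi^{(p-1)}\otimes[y,\tilde g].
\]

\begin{lemma}
\label{F filtration}
The following hold:
\begin{enumerate}
\item $(F_w)$ is a filtration whose terms are normalised by $g$, and $[F_w,g]\le F_{w+\alpha}$.
\item For $h\in F_w$, let $\Phi(h)=\sum_{k=0}^{p-1}\xi^{(k)}\otimes\pi_k(h)\tG_{w+k\alpha+1}$. Then $\Phi$ induces an isomorphism of graded Lie algebras from $\gr F$ onto the part of positive weight of $\OO\otimes\tL$. Under this isomorphism, commutation with $g$ corresponds to $D$.
\item $\Phi$ maps $\oplus_w(F_w\cap N)/(F_{w+1}\cap N)$ onto $\OO\otimes\tL^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(A_w)$ be any filtration in $B$. The subgroups
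\[
\{(h,h)\mid h\in A_w\}\cdot(1\times A_{w+\alpha})
\]
form a filtration in $B\times B$, as one sees by taking commutators of elements of the two factors. Its preimage under the homomorphism $h\mapsto(h,h^g)$ is a filtration in $B$, with terms $\{h\in A_w\mid[h,g]\in A_{w+\alpha}\}$. If we apply this construction $p-1$ times to $(\pi_0^{-1}(\tG_w))$, we obtain $(F_w)$. So $(F_w)$ is a filtration, and $\{h\in F_w\mid[h,g]\in F_{w+\alpha}\}$ is a subgroup.

For $0\le k\le p-1$ and $y\in G$, let $h_{k,y}\in B$ be the element whose sequence takes the values $y^{\binom nk}$ for $0\le n\le p-1$. Then $\pi_k(h_{k,y})=y$, and $\pi_l(h_{k,y})=1$ for all other $l\le p-1$. So $h_{k,y}\in F_w$ if $y\in\tG_{w+k\alpha}$. These elements generate $F_w$. Indeed, if $h\in F_w$ and $s_h(n)=1$ for $n<k$, then $y=s_h(k)=\pi_k(h)$ lies in $\tG_{w+k\alpha}$, and the sequence of $h_{k,y}^{-1}h$ is trivial for $n\le k$.

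By \eqref{wrap}, the $p$th term of the sequence of $h_{k,y}$ is $y^{g^\varepsilon}$ if $k=0$, and $1$ otherwise. Consequently, for $y\in\tG_{w+k\alpha}$,
\begin{equation}
\label{pi p}
\pi_p(h_{k,y})=
\begin{cases}
[y,g^\varepsilon]\in\tG_{w+p\alpha},&\text{if $k=0$,}\\
y^{-\binom pk}\in\tG_{w+p\alpha+1},&\text{if $k\ge1$.}
\end{cases}
\end{equation}
Here we have used that $\ta=p\alpha$ when $\varepsilon=1$, and \eqref{power bound}. Thus $[h_{k,y},g]\in F_{w+\alpha}$, and so $[F_w,g]\le F_{w+\alpha}$. In particular $F_w^g\le F_w$. Equality holds because $F_w$ contains $B(\gamma_j(G))$ for large $j$, and therefore has finite index in $B$.

(2) By (1), commutation with $g$ induces an additive map $\partial$ of degree $\alpha$ on $\gr F$. Expanding $[h,k]^g=[h[h,g],k[k,g]]$ shows that $\partial$ is a derivation. The map $\pi_0$ induces a Lie homomorphism $\gr F\to\tL$, and $\pi_k$ induces $\pi_0\partial^k$. Hence $\Phi$ is additive, and it preserves brackets by the Leibniz rule. It is injective on $F_w/F_{w+1}$ by the definition of $F_{w+1}$. Also $\Phi(h_{k,y})$ is the tensor product of $\xi^{(k)}$ and the class of $y$. This gives surjectivity and, together with \eqref{pi p}, the equality $\Phi\partial=D\Phi$.

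(3) We have $N=B(\gamma_3(G))$ and $\gamma_3(G)=\tG_{\ta+\tb+1}$. So the image lies in $\OO\otimes\tL^*$. All weights in $\OO\otimes\tL^*$ are positive, and the elements $h_{k,y}$ with $y\in\gamma_3(G)$ give the reverse inclusion.
\end{proof}

\begin{lemma}
\label{b in F}
We have $b\in F_\beta$, and
\[
\Phi(b)=
\begin{cases}
\kappa\,\xi^{(\mu)}\otimes\tilde g+\kappa'\,\xi^{(p-1)}\otimes\tilde b_0,&\text{if $\varepsilon=0$,}\\
\kappa\,\xi^{(\mu)}\otimes\tilde b_0+\kappa'\,\xi^{(p-1)}\otimes\tilde g,&\text{if $\varepsilon=1$,}
\end{cases}
\]
for some $\kappa,\kappa'\in\F_p$ with $\kappa\ne0$. Furthermore, $\kappa'\ne0$ if $\varepsilon=0$, and $\kappa'=0$ if $\varepsilon=1$ and $\alpha>\beta$.
\end{lemma}

\begin{proof}
Since $a=gb^{-\varepsilon}$, it follows from \eqref{s mod G'} that
\[
\pi_k(b)\equiv g^{(\Delta^kE\chi)(0)}\,b^{(\Delta^k(\chi-\varepsilon E\chi))(0)}\pmod{G'}.
\]
Of the two polynomials $E\chi$ and $\chi-\varepsilon E\chi$, one has degree $\mu$ and the other has degree $p-1$. The one of degree $\mu$ belongs to the generator of new weight $\beta+\mu\alpha$, which is $g$ if $\varepsilon=0$ and $b$ if $\varepsilon=1$.

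For $k\le\mu$ we have $\pi_k(b)\in G=\tG_{\beta+\mu\alpha}$. Its class in $\tL_{\beta+k\alpha}$ is zero if $k<\mu$, and is a non-zero multiple of the class of that generator if $k=\mu$. For $\mu<k\le p-1$, the element $\pi_k(b)$ is a power of the other generator modulo $G'=\tG_{\ta+\tb}$, and the exponent is non-zero if $k=p-1$. This other generator has new weight $\beta+(p-1)\alpha$ if $\varepsilon=0$, and $p\alpha\ge\beta+(p-1)\alpha$ if $\varepsilon=1$. The last inequality is strict if $\alpha>\beta$, and all the assertions follow.
\end{proof}

By Lemma \ref{comparison}, we now have $\Gamma_w\cap S\le F_w$ for all $w$. So $\Phi$ induces a homomorphism of graded Lie algebras
\[
\rho:L^S\longrightarrow\OO\otimes\tL,\qquad\text{with}\quad\rho([y,\bar g])=D\rho(y).
\]
Applying $D$ repeatedly to $\rho(b_0)=\Phi(b)$, we obtain
\begin{align}
\rho(b_i)&=\kappa\,\xi^{(\mu-i)}\otimes\tilde g+\kappa'\,\xi^{(p-1-i)}\otimes\tilde b_0,&&\text{if $\varepsilon=0$,}\label{rho periodic}\\
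\rho(b_i)&=\kappa\,\xi^{(k)}\otimes\tilde b_r+\kappa'\,\xi^{(p-1-i)}\otimes\tilde g,&&\text{if $\varepsilon=1$,}\label{rho nonperiodic}
\end{align}
where in the second line $i=\mu+pr-k$ with $r\ge0$ and $0\le k\le p-1$. We can now prove the main structural result.

\begin{theorem}
\label{bottom}
For all admissible weights and all $w\ge1$, we have
\[
\Gamma_w\cap N=\{h\in N\mid[h,{}_k\,g]|_0\in\tG_{w+k\alpha}\text{ for }0\le k\le p-1\}.
\]
Furthermore, $\rho$ maps $L^N$ isomorphically onto $\OO\otimes\tL^*$.
\end{theorem}

\begin{proof}
We know that $\rho(L^N)\subseteq\OO\otimes\tL^*$, and the main point is to prove equality. The space $\rho(L^N)$ is invariant under $D$ and under the bracket with $\rho(b_0)$. Let
\[
\YY=\{y\in\tL^*\mid\OO\otimes y\subseteq\rho(L^N)\}.
\]
By applying $D$, we see that $y\in\YY$ as soon as $\xi^{(p-1)}\otimes y\in\rho(L^N)$.

We claim that $\YY$ is an ideal of $\tL$. Note that $\xi^{(m)}\xi^{(p-1)}=0$ and $\xi^{(m)}\xi^{(\mu)}=\pm\xi^{(p-1)}$. So, if $\varepsilon=1$, then for every $y\in\tL$ we have
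\[
[\xi^{(m)}\otimes y,\rho(b_0)]=\pm\kappa\,\xi^{(p-1)}\otimes[y,\tilde b_0],
\qquad
D(1\otimes y)=\xi^{(p-1)}\otimes[y,\tilde g].
\]
If $\varepsilon=0$, we have instead
\begin{equation}
\label{periodic step}
\begin{aligned}
[\xi^{(m)}\otimes y,\rho(b_0)]&=\pm\kappa\,\xi^{(p-1)}\otimes[y,\tilde g],\\
[1\otimes y,\rho(b_0)]&=\kappa\,\xi^{(\mu)}\otimes[y,\tilde g]+\kappa'\,\xi^{(p-1)}\otimes[y,\tilde b_0],
\end{aligned}
\end{equation}
with $\kappa'\ne0$. In both cases, $y\in\YY$ implies that $[y,\tilde g]$ and $[y,\tilde b_0]$ lie in $\YY$, as claimed. To get $\YY=\tL^*$, it is now enough to show that $\YY$ contains $\tilde b_2$ and $[\tilde b_1,\tilde b_0]$.

Suppose first that $\varepsilon=0$. For $0\le i\le\mu<j\le p-1$, formula \eqref{rho periodic} gives
\[
\rho([b_j,b_i])=\kappa\kappa'\,\xi^{(p-1-j)}\xi^{(\mu-i)}\otimes\tilde b_1.
\]
This is a non-zero multiple of $\xi^{(d)}\otimes\tilde b_1$, where $d=p-1+\mu-i-j$ takes all values in $[0,p-2]$, and in particular the values $0$ and $m$. Also $[b_j,b_i,b_0]\in L^N$, because $N=\gamma_3(S)$. Hence both right-hand sides in \eqref{periodic step} lie in $\rho(L^N)$ for $y=\tilde b_1$. It follows that $\tilde b_2\in\YY$, and then that $[\tilde b_1,\tilde b_0]\in\YY$.

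Suppose now that $\varepsilon=1$. By Proposition \ref{top}(1), the largest weight in $L/L^N$ is $\beta+(p+\mu)\alpha$. So $b_{p+\mu+1}\in L^N$. Since $\rho(b_{p+\mu+1})=\kappa\,\xi^{(p-1)}\otimes\tilde b_2$, we get $\tilde b_2\in\YY$. Next consider
\[
\zeta=(m-1)[b_{\mu+1},b_\mu]-[b_{\mu+2},b_{\mu-1}].
\]
We apply Proposition \ref{top}(3) with $s=2\mu+1$, for which $p-1+\mu-s=m-1$, and find that $\zeta\in L^N$. By \eqref{rho nonperiodic}, modulo $\OO\otimes\tilde b_1+\OO\otimes\tilde b_2$ we have
\[
\rho(\zeta)\equiv\kappa^2\big((m-1)\xi^{(p-1)}-\xi^{(p-2)}\xi\big)\otimes[\tilde b_1,\tilde b_0]
=m\kappa^2\,\xi^{(p-1)}\otimes[\tilde b_1,\tilde b_0].
\]
The error term has no component in $\OO\otimes\tilde b_1$, because $\rho(\zeta)\in\OO\otimes\tL^*$ and $\tilde b_1\notin\tL^*$. Since $\OO\otimes\tilde b_2\subseteq\rho(L^N)$ and $m\kappa^2\ne0$, we conclude that $[\tilde b_1,\tilde b_0]\in\YY$.

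Thus $\rho(L^N)=\OO\otimes\tL^*$. By Lemma \ref{F filtration}, this means that $F_w\cap N=(\Gamma_w\cap N)(F_{w+1}\cap N)$ for every $w$. Hence
\[
F_w\cap N=(\Gamma_w\cap N)(F_v\cap N)\qquad\text{for all $v\ge w$.}
\]
Put $j=\max(w,3)$, and choose $v\ge w$ with $\tG_v\le\gamma_j(G)$. By \eqref{gamma j S},
\[
F_v\le B(\gamma_j(G))=\gamma_j(S)\le\Gamma_w\cap N.
\]
Therefore $F_w\cap N=\Gamma_w\cap N$, which is the first assertion. The injectivity of $\rho$ on $L^N$ now follows from that of $\Phi$.
\end{proof}

\section{Proof of Theorems A and B}
\label{sec:proofs}

We first solve the recursion for the dimensions, which gives Theorem B and the first part of Theorem A. We then construct the bases in the non-periodic case.

\subsection{The orders of the factors}
Let $H^*_{\alpha,\beta}(t)=\sum_{w>\alpha+\beta}(\dim L_w)t^w$, so that the Hilbert series of $L$ is $t^\alpha+t^\beta+t^{\alpha+\beta}+H^*_{\alpha,\beta}$. Let $P_{\alpha,\beta}(t)$ be the Hilbert series of $L/L^N$ minus $t^\alpha+t^\beta+t^{\alpha+\beta}$; it is given by Proposition \ref{top}(1). By Theorem \ref{bottom},
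\[
H^*_{\alpha,\beta}=P_{\alpha,\beta}+\big(1+t^{-\alpha}+\cdots+t^{-(p-1)\alpha}\big)H^*_{\ta,\tb}.
\]
Let $(\alpha_n,\beta_n)$ be the pair obtained from $(\alpha,\beta)$ after $n$ applications of \eqref{new weights}. If we iterate the last equation $n$ times, all exponents in the remainder term exceed
\begin{equation}
\label{remainder}
\alpha_n+\beta_n-(p-1)(\alpha_0+\cdots+\alpha_{n-1})=
\begin{cases}
\alpha_n+\beta,&\text{if $\varepsilon=0$,}\\
\beta_n+\alpha,&\text{if $\varepsilon=1$.}
\end{cases}
\end{equation}
This tends to infinity with $n$, and so
\begin{equation}
\label{Hilbert}
H^*_{\alpha,\beta}=\sum_{n\ge0}P_{\alpha_n,\beta_n}\prod_{r=0}^{n-1}\big(1+t^{-\alpha_r}+\cdots+t^{-(p-1)\alpha_r}\big).
\end{equation}

\begin{proof}[Proof of Theorem B]
The vector $\mathbf e$ is not constant, since $\varepsilon=0$. Part (1) is \eqref{Hilbert} for $\alpha=\beta=1$.

The recursion for $(\alpha_n,\beta_n)$ is given by a matrix with positive entries, whose characteristic polynomial is $X^2-(p-m)X-m$. This polynomial is negative at $1$ and positive at $p$. So $1<\lambda<p$, and both $\alpha_n$ and $\beta_n$ lie between positive constant multiples of $\lambda^n$. The coefficients of the $n$th summand in (1) are non-negative and add up to $P_0(1)p^n$. By \eqref{remainder}, its exponents lie between $\alpha_n$ and $2\beta_n+2p\alpha_n$. Part (2) follows.
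\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Let $\varepsilon=1$ and $\alpha=\beta=1$. Then $\alpha_n=p^n$ and $\beta_n=M_n+1$, and the $n$th summand of \eqref{Hilbert} is
\[
\bigg(\sum_{i=2}^{p+\mu}t^{M_n+1+ip^n}+\sum_{j\in J}t^{2M_n+2+jp^n}\bigg)\sum_{k=0}^{p^n-1}t^{-k}.
\]
Since $M_{n+1}=M_n+\mu p^n$, the first sum in the parenthesis contributes each exponent in $[M_n+p^n+2,\,M_{n+1}+p^{n+1}+1]$ once. As $n$ varies, these intervals partition the set of integers greater than $2$. The term that corresponds to $j\in J$ contributes each exponent in $I(n,j)$ once.
\end{proof}

\subsection{Bases in the non-periodic case}
We assume that $\varepsilon=1$ in the rest of this section. We need to know how the intervals $I(n,j)$ overlap.

\begin{lemma}
\label{overlap}
Two different intervals $I(n,j)$ and $I(n',j')$, with $n\le n'$, meet if and only if $n'=n+1$, $j'=1$ and $j\ge2\mu+1$. In particular, no integer lies in three of the intervals.
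\end{lemma}

\begin{proof}
Intervals with the same $n$ are disjoint, so let $n'>n$. Subtract $2M_n+2$ and divide by $p^n$. Then $I(n,j)$ becomes the set of multiples of $p^{-n}$ in the real interval $(j-1,j]$, where $j\le p-2$. Likewise $I(n',j')$ corresponds to a real interval with left end
\[
2\mu(1+p+\cdots+p^{n'-n-1})+(j'-1)p^{n'-n}.
\]
This is at least $p$ unless $n'=n+1$ and $j'=1$, and in that case the real interval is $(2\mu,2\mu+p]$.
\end{proof}

For $n\ge0$, $j\in J$ and $0\le k<p^n$, define
\[
y(n,j,k)=[\,b_{M_n+(j-\sigma_j)p^n-k},\ b_{M_n+\sigma_jp^n}\,]\in L.
\]
This is the class of $y_{n,j}(i)$, where $i=2M_n+jp^n-k+2$ is its length.

\begin{proposition}
\label{independence}
Suppose that $\alpha>\beta$. Then all the elements $b_i$ and $y(n,j,k)$ are non-zero, and two elements $y(n,j,k)$ and $y(n',j',k')$ with different indices and the same length are linearly independent.
\end{proposition}

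\begin{proof}
We have $\kappa'=0$ and $\ta>\tb$, and we argue for all pairs $\alpha>\beta$ simultaneously. If $i\le p+\mu$, then $b_i\ne0$ by Proposition \ref{top}(1). For larger $i$, this follows by induction from \eqref{rho nonperiodic}, where $r<i$.

By parts (2) and (3) of Proposition \ref{top}, the element $y(0,j,0)=[b_{j-\sigma_j},b_{\sigma_j}]$ is non-zero modulo $L^N$. For $n\ge1$, write $k=k_0+pk_1$ with $0\le k_0\le p-1$. Since $M_n=\mu+pM_{n-1}$, formula \eqref{rho nonperiodic} gives
\begin{equation}
\label{rho y}
\rho(y(n,j,k))=\kappa^2\,\xi^{(k_0)}\otimes\tilde y(n-1,j,k_1),
\end{equation}
where $\tilde y$ denotes the corresponding element of $\tL$. So $y(n,j,k)\ne0$, by induction on $n$.

By Lemma \ref{overlap}, two elements of the same length have the form $y(n,j,k)$ and $y(n+1,1,k')$, where $j\ge2\mu+1$ and $k'=k+(p+2\mu-j)p^n$. If $n\ge1$ then $k\equiv k'\pmod p$, and \eqref{rho y} reduces the problem to $n-1$. If $n=0$, the two elements are
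\[
y_1=[b_{j-\mu+1},b_{\mu-1}]\qquad\text{and}\qquad y_2=[b_{j-\mu},b_\mu].
\]
Put $d=p-1+\mu-j$. By Proposition \ref{top}(3), we have $y_1\equiv d\,y_2$ and $y_2\not\equiv0$ modulo $L^N$. On the other hand, \eqref{rho nonperiodic} and \eqref{rho y} give
\[
\rho(y_2)=\kappa^2\,\xi^{(d+\mu+1)}\otimes[\tilde b_1,\tilde b_0]\ne0,
\qquad
\rho(y_1)=\kappa^2\,\xi^{(d+\mu)}\xi\otimes[\tilde b_1,\tilde b_0]=(d+\mu+1)\rho(y_2).
\]
As $\mu+1\ne0$ in $\F_p$, the elements $y_1$ and $y_2$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
Fix $i\ge2$, and take $\beta=i+1$ and $\alpha=\beta+1$. A commutator of length $l\le i$ has weight in $[l\beta,(l+1)\beta-1]$, and $G=\Gamma_\beta$. Therefore $\Gamma_{i\beta}=\gamma_i(G)$ and $\Gamma_{(i+1)\beta}=\gamma_{i+1}(G)$. The element $x(i)$ has weight $i\beta+i-1$, and each $y_{n,j}(i)$ has weight $i\beta+i-2$. By Lemma \ref{overlap} and Proposition \ref{independence}, their classes in $L$ are linearly independent. So these elements are independent in $\gamma_i(G)/\gamma_{i+1}(G)$, and by part (1) they form a basis.

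Let $H$ be their normal closure. From $\gamma_i(G)=H\gamma_{i+1}(G)$ we get $\gamma_i(G)=H\gamma_j(G)$ for all $j\ge i$. Now $G$ is just infinite and has the congruence subgroup property \cite[Theorem 2.7]{FGU}. So $H$ contains some level stabiliser $\St_G(n)$. This in turn contains some $\gamma_j(G)$, because $G/\St_G(n)$ is a finite $p$-group. Thus $H=\gamma_i(G)$.
\end{proof}

\begin{remark}
The intervals $I(0,j)$ are the singletons $\{j+2\}$. For the nine vectors tabulated in \cite[Section 4]{FGN}, these are exactly the positions $i>1$ at which a factor of order $p^2$ was found by computer in $G/\St_G(3)$. For $p=5$ and $\mathbf e=(0,1,2,3)$ we have $\mu=1$ and $J=\{1,2,3\}$. In this case $c_i=3$ for $i$ in $\{5\}\cup[15,19]\cup[65,89]\cup\cdots$, and $c_i=2$ for all other $i\ge3$.
\end{remark}

\section{The lower central width of GGS-groups}
\label{sec:width}

In order to prove Corollary C, we still have to consider the constant vector.

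\begin{proposition}
\label{constant}
The GGS-group $G$ with defining vector $(1,\ldots,1)$ has infinite lower central width.
\end{proposition}

\begin{proof}
Let $K=\langle ba^{-1}\rangle^G$. By Lemma 3.1 and Proposition 3.4 of \cite{FGU}, we have $|G:K|=p$, the group $K/K'$ is free abelian of rank $p-1$, and
\[
K'\times\cdots\times K'\le\psi(K')\le\psi(G')\le K\times\cdots\times K.
\]
Let $K_n$ consist of the automorphisms that fix the $n$th level and have all their sections at that level in $K'$. Then $K'=K_0\ge K_1\ge\cdots$ are normal subgroups of $G$, and $K_n/K_{n+1}$ is a direct power of $K'/K_1$.

We first check that $K'/K_1$ is infinite. The group $G'/K_1$ embeds into the direct product of $p$ copies of $K/K'$, and $\psi([b,a])=(a^{-1}b,1,\ldots,1,b^{-1}a)$. Conjugation by $b$ acts as $a$ on each copy, and the conjugates of $a^{-1}b$ under $\langle a\rangle$ generate $K/K'$. So the image of $G'/K_1$ contains all tuples $(k,1,\ldots,1,k^{-1})$ and their cyclic shifts. Its rank is then at least $(p-1)^2$, whereas $G'/K'$ has rank at most $p-1$. Hence $K'/K_1$ is infinite.

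Now fix $n\ge1$. Let $U$ be the subgroup of those elements of $\St_G(n)$ whose sections at the $n$th level all lie in $K$. Then $G/U$ is a finite $p$-group, acting on the finitely generated free abelian group $\Lambda=U/K_n$. The submodules $(K_r\cap U)/K_n$, for $0\le r\le n$, form a chain with infinite factors. By Maschke's theorem, $\Lambda\otimes\Q$ is a direct sum of $n$ non-zero submodules. Let $\Lambda^*$ be the direct sum of the projections of $\Lambda$ onto them. Then $\Lambda$ has finite index in $\Lambda^*$.

If a finite $p$-group acts on a non-zero lattice, then the commutator sublattice has index at least $p$, as we see by reducing modulo $p$. It follows that $|\Lambda^*:[\Lambda^*,{}_i\,G]|\ge p^{ni}$ for all $i$. Choose $l$ with $\gamma_l(G)\le U$. Then
\[
|G:\gamma_{l+i}(G)|\ge|\Lambda:[\Lambda,{}_i\,G]|\ge\frac{p^{ni}}{|\Lambda^*:\Lambda|}\qquad\text{for all $i\ge1$.}
\]
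So the width of $G$ is at least $n$, and $n$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary C]
If $G$ is periodic, then $c_1+\cdots+c_i$ grows faster than linearly by Theorem B(2), and the width is infinite. The constant vector is covered by Proposition \ref{constant}.

In the remaining cases, Theorem A and Lemma \ref{overlap} show that the width is $2$ or $3$, and that it is $3$ if and only if $J$ contains both $1$ and some $j\ge2\mu+1$. Since $\mu\ge1$, we have $1\in J$ exactly when $\mathbf e$ is not symmetric and $q=p-2$. The second condition is equivalent to $2\mu+1\le p-2$, that is, to $m\ge(p+1)/2$.
\end{proof}

\end{document}
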